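\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathrm h}
\newcommand{\p}{\partial}
\newcommand{\nh}{\nabla_{\mathrm h}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Gevrey smoothing for the anisotropic Navier--Stokes system]{Logarithmic Gevrey index and loss of analyticity for the 3D anisotropic Navier--Stokes system in a strip domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes system with only horizontal dissipation between two no-slip walls, for small data of Gevrey class $\sigma$ in the vertical variable. Li, Xu and Zhang proved Gevrey smoothing in the unbounded horizontal variable, with an index growing linearly in $\sigma$. We prove smoothing with every index above an explicit number $\delta_*(\sigma)\le 1+\ln(\sigma/2)$. We also show that the index cannot in general be lowered to $1$. If the vertical variable is periodic, analytic smoothing holds exactly when $\sigma\le2$. If it ranges over the line, analytic smoothing fails for $\sigma\ge9$.
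\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega=(0,1)\times\R\times\mathbb Y$, where $\mathbb Y=\R$ or $\mathbb Y=\T=\R/\mathbb Z$. This paper concerns the system
\begin{equation}\label{ANS}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\Delta_\h u+\nabla p=0,\qquad (t,x)\in\R_+\times\Omega,\\
&\dv u=0,\qquad u|_{x_1=0,1}=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
with $\Delta_\h=\p_1^2+\p_2^2$. It models geophysical flows whose vertical viscosity is negligible. For its well-posedness theory see \cite{CDGG,Paicu} in the whole space and \cite{PR} in a cylinder.

Solutions of the classical Navier--Stokes system become analytic at positive times \cite{FT}. For \eqref{ANS} smoothing can only be expected in the horizontal variables, and even there it is obstructed by the term $u_3\p_3u$, which turns vertical oscillations into horizontal ones. In $\R^3$, Liu and Zhang \cite{LZ} obtained horizontal analyticity for data analytic in $x_3$, and Fujii and Li \cite{FL} extended this to space-time analyticity in an $L^p$ framework.

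The closest work to the present one is that of Li, Xu and Zhang \cite{LXZ}, for $\mathbb Y=\R$. For small data of Gevrey class $\sigma$ in $x_3$ with values in $H^6$, they construct a global solution which, for $t>0$, is Gevrey of index $\sigma$ in $(t,x_1,x_3)$ and of index
\begin{equation}\label{old}
\max\Big\{1,\ \frac{\sigma+1}3,\ \frac{2\sigma-1}4\Big\}
\end{equation}
in $x_2$. They also point to the difficulty of proving horizontal analyticity from finite vertical regularity. Our aim is to replace \eqref{old} by an index of logarithmic growth, and to show that horizontal analyticity is false in general.

\medskip
\noindent\textbf{Notations.} We write $\norm\cdot$ for the norm of $L^2(\Omega)$, $x'=(x_2,x_3)$, $D'=(D_2,D_3)=-i\nabla_{x'}$, and $\norm f_s=\norm{\langle D'\rangle^sf}$. The subscript $\h$ refers to the first two variables or components. A number $\rho_0>0$ is fixed throughout.

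\begin{definition}
$\G^\sigma$ is the Hilbert space of real divergence-free fields $u_0$ that vanish at $x_1=0,1$ and satisfy
$\norm{u_0}_{\G^\sigma}=\norm{e^{\rho_0\langle D_3\rangle^{1/\sigma}}u_0}_{H^6}<\infty$.
Its closed ball of radius $r$ about $0$ is denoted by $B_r$.
\end{definition}

For small $\rho_0$ this space contains the data of \cite{LXZ}. The spaces increase with $\sigma$, so we assume $\sigma\ge2$.

\begin{theorem}[Global well-posedness]\label{T1}
There is $\varepsilon_0>0$ such that for $u_0\in B_{\varepsilon_0}$ system \eqref{ANS} has a unique solution in $L^\infty_{\rm loc}([0,\infty);H^1_0)$. For all $t>0$ and $a,b\ge0$,
\begin{equation}\label{base}
t^{a/2}\norm{\p_2^a\p_3^bu(t)}_{H^1}\le C^{a+b+1}e^{-t}\norm{u_0}_{\G^\sigma}\,(a!)^{\frac{\sigma+1}3}(b!)^\sigma .
\end{equation}
For each $\tau>0$, every space-time derivative of $u$ is bounded in $L^\infty([\tau,\infty);L^2)$, uniformly for $u_0\in B_{\varepsilon_0}$.
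\end{theorem}

The main result involves the piecewise linear function
\begin{equation}\label{delta}
\delta_*(\sigma)=\frac{\sigma}{\lceil\sigma\rceil}+\sum_{i=3}^{\lceil\sigma\rceil}\frac1i\ \le\ 1+\ln\frac\sigma2 .
\end{equation}

\begin{theorem}[Regularization effect]\label{T2}
Let $\delta>\delta_*(\sigma)$, $\tau>0$ and $N\ge0$. There is $C$ such that the solutions of Theorem \ref{T1} satisfy
\[
\norm{\p_2^a\p_3^bu(t)}_{H^N}\le C^{a+b+1}e^{-t}(a!)^\delta(b!)^\sigma\qquad\text{for all } t\ge\tau,\ a,b\ge0 .
\]
\end{theorem}

We have $\delta_*=(\sigma+1)/3$ for $2\le\sigma\le3$, and $\delta_*$ is strictly smaller than \eqref{old} for every $\sigma>3$. At $\sigma=100$, for instance, \eqref{old} equals $49.75$, while $\delta_*<4.7$.

\begin{theorem}[Loss of analyticity]\label{T3}
Assume either $\mathbb Y=\T$ and $\sigma>2$, or $\mathbb Y=\R$ and $\sigma\ge9$. Let $t_*>0$. Then the set of $u_0\in B_{\varepsilon_0}$ such that $e^{y|D_2|}u(t_*)\in L^2$ for some $y>0$ is meagre in $B_{\varepsilon_0}$.
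\end{theorem}

\begin{remark}
Estimate \eqref{base} gives analyticity in $x_2$ when $\sigma\le2$. So for $\mathbb Y=\T$ the threshold $\sigma=2$ is exact. In both geometries, no finite amount of vertical regularity implies a positive radius of analyticity in $x_2$, measured in $L^2$ as in \cite{LXZ}. Restarting the solution at a time in $(0,t_*)$ gives counterexamples that satisfy the compatibility conditions of all orders.
\end{remark}

\begin{remark}
The optimal index for $\sigma>2$ is not determined here, and neither is analyticity for $\mathbb Y=\R$ and $2<\sigma<9$. Theorem \ref{T2} does not track the radius as $t\to0$. The results of \cite{LXZ} on the variables $t,x_1$ and on the radius $\sqrt{t|\ln t|}$ are not improved.
\end{remark}

The idea behind Theorem \ref{T2} is that the shear $\p_2u_3$, which creates high frequencies in $x_2$, also damps high frequencies in $x_3$. We prove that $u$ is more regular in $x_3$ wherever $\p_2u_3$, or one of its derivatives along $\p_1$, $\p_2$, $\p_t+u\cdot\nabla$, is not small. The derivatives of degree $d$ cost $1/d$ in the index, which produces the sum in \eqref{delta}.

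This damping is the hypoellipticity of H\"ormander \cite{Hor}, known for passive scalars as enhanced dissipation \cite{BC,ABN}; see \cite{He} for a localized version. We borrow the bracket iteration from Kohn \cite{Kohn}, and the use of a local scale built from brackets from Fefferman and Phong \cite{Fef}. For linear sums of squares, optimal Gevrey exponents were found in \cite{Christ,BT}.

Theorem \ref{T1} is proved in Section \ref{S2}, Theorem \ref{T2} in Sections \ref{S3} and \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. Two elementary inequalities are placed in Appendix \ref{App}. Constants $C,c>0$ may change from line to line. They depend on $\sigma$, $\rho_0$ and the fixed parameters of each section, but not on $u_0\in B_{\varepsilon_0}$ or on the order of differentiation.

\section{Proof of Theorem \ref{T1}: global existence and uniqueness}\label{S2}

We use a Fourier weight with decreasing radius, in the manner of \cite{FT,LO}, in the variables $x'$ only. Let $\gamma=3\sigma/(\sigma+1)\in[2,3)$ and
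\[
\Lambda(t,\xi)=\big(1+\xi_3^2+(t\xi_2^2)^\gamma\big)^{\frac1{2\sigma}},\qquad \xi=(\xi_2,\xi_3).
\]
This is the $\ell^{2\sigma}$ norm of $(1,|\xi_3|^{1/\sigma},|\sqrt t\,\xi_2|^{3/(\sigma+1)})$, so it is subadditive in $\xi$. Differentiating, and using $|\xi_3|\le\Lambda^\sigma$, $t\xi_2^2\le\Lambda^{2\sigma/\gamma}$ and $3/\gamma=1+1/\sigma$, we find
\begin{equation}\label{Lam}
0\le\p_t\Lambda\le\tfrac12\xi_2^2,\qquad |\nabla_\xi\Lambda|\le1+\sqrt t,\qquad |\xi_3||\nabla_\xi\Lambda|\le\Lambda+t^{3/2}\xi_2^2 .
\end{equation}
Set $\rho_1=\min\{\rho_0,\frac12\}$, $\rho(t)=\frac{\rho_1}2(1+e^{-t/2})$, $\Phi=t+\rho\Lambda$, $U=e^{\Phi(t,D')}u$ and $\mathcal N=\norm U_6+\norm{\nh U}_5$.

\begin{lemma}\label{L21}
We have
$|(e^\Phi(u\cdot\nabla u),U)_6|\le Ce^{-t/2}\mathcal N\big(\norm{\nh U}_6^2+\norm{\Lambda^{1/2}U}_6^2\big)$.
\end{lemma}

\begin{proof}
The term $t$ in $\Phi$ yields a factor $e^{-t}$, so constants $C_t$ of polynomial growth in $t$ are admissible. We repeatedly use $\norm f_{L^\infty(0,1)}\le\norm{\p_1f}_{L^2(0,1)}$ for $f(0)=0$. By subadditivity and the algebra property of $H^6_{x'}$, the term $u_\h\cdot\nh u$ contributes at most $Ce^{-t}\norm U_6\norm{\nh U}_6^2$.

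For $u_3\p_3u$, let $\mathsf M=\langle\xi\rangle^6e^{\rho\Lambda}$ and write
\[
(\mathsf M(u_3\p_3u),\mathsf Mu)=([\mathsf M,u_3]\p_3u,\mathsf Mu)-\tfrac12\int\p_3u_3\,|\mathsf Mu|^2 .
\]
The last term is controlled by $\norm{\p_3U}_{L^\infty}\le C\norm{\p_1U}_5$. Put $\mathsf d=\Lambda^{1/2}+|\xi_2|\ge1$. For $\xi=\eta+\zeta$ we have
\[
|\eta_3||\mathsf M(\xi)-\mathsf M(\eta)|\le C\,\mathsf M(\zeta)\langle\eta\rangle e^{\rho\Lambda(\eta)}+C_t\langle\zeta\rangle^3e^{\rho\Lambda(\zeta)}\mathsf M(\eta)\mathsf d(\eta)\mathsf d(\xi).
\]
If $|\zeta|\ge|\eta|/2$, the first bound follows from subadditivity. Otherwise the second follows from the mean value theorem and \eqref{Lam}, because $\mathsf d^2\le C_t\langle\zeta\rangle^2\mathsf d(\eta)\mathsf d(\xi)$ on the segment $[\eta,\xi]$. Since
$\int\langle\zeta\rangle^3\norm{\widehat U(\cdot,\zeta)}_{L^\infty_{x_1}}d\zeta\le C\norm{\p_1U}_5$,
Young's inequality bounds the contribution of $u_3\p_3u$ by $C_te^{-t}\norm{\p_1U}_5\norm{\mathsf dU}_6^2$.
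\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Test the equation for $U$ with $\langle D'\rangle^{12}U$ and with $\langle D'\rangle^{10}\p_tU$. The pressure drops out. By \eqref{Lam}, Lemma \ref{L21} and Poincar\'e's inequality,
\begin{align*}
&\frac d{dt}\norm U_6^2+\norm{\nh U}_6^2+\frac{\rho_1}2e^{-t/2}\norm{\Lambda^{1/2}U}_6^2\le Ce^{-t/2}\mathcal N\big(\norm{\nh U}_6^2+\norm{\Lambda^{1/2}U}_6^2\big),\\
&\frac d{dt}\norm{\nh U}_5^2\le C\norm{(\p_t\Phi)U}_5^2+C\norm{e^\Phi(u\cdot\nabla u)}_5^2\le C(1+\mathcal N^2)\norm{\nh U}_6^2 .
\end{align*}
For small $\varepsilon_0$, a continuity argument gives
\begin{equation}\label{apriori}
\sup_{t\ge0}\mathcal N(t)\le C\norm{u_0}_{\G^\sigma},
\end{equation}
which implies \eqref{base}. The same estimates hold for the system truncated to $|\xi|\le R$, whose nonlinearity is locally Lipschitz from $H^1_0$ to $L^2$. Letting $R\to\infty$ gives existence.

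If $w$ is the difference between $u$ and another solution, then
$|(w\cdot\nabla u,w)|\le\norm{\nabla u}_{L^2_{x_1}L^\infty_{x'}}\norm{\p_1w}\norm w\le C\varepsilon_0\norm{\p_1w}^2$. Hence
\begin{equation}\label{stab}
\sup_t\norm w+\norm{\nh w}_{L^2_tL^2}\le C\norm{w(0)},
\end{equation}
and uniqueness follows. The energy identity also gives $\norm{u(t)}\le e^{-\pi^2t}\norm{u_0}$.

For the smoothness, write \eqref{ANS} as the usual Stokes system with force $f=-\dv(u\otimes u)-\p_3^2u$. Let $\mathcal H^j$ be the space of functions whose $x'$-derivatives all lie in $H^j$. The space $\mathcal H^1$ is an algebra. Suppose that $\p_t^iu\in L^\infty_{\rm loc}((0,\infty);\mathcal H^1)$ for $i\le j$, which holds for $j=0$ by \eqref{base}. After a cutoff in time, maximal $L^2$ regularity gives $\p_t^{j+1}u\in L^2_{\rm loc}\mathcal H^0$. Thus $\p_t^{j+1}f$ is the divergence of an element of $L^2_{\rm loc}\mathcal H^0$, and the energy estimate gives $\p_t^{j+1}u\in L^2_{\rm loc}\mathcal H^1$. Then $\p_t^{j+1}f\in L^2_{\rm loc}\mathcal H^0$, and maximal regularity gives $\p_t^{j+1}u\in L^\infty_{\rm loc}\mathcal H^1$. Finally, the elliptic estimates for the stationary Stokes system raise $\mathcal H^1$ to every $\mathcal H^j$. All these bounds are uniform on unit time intervals in $[\tau,\infty)$.
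\end{proof}

\section{Proof of Theorem \ref{T2}: weighted estimate for the variable $x_3$}\label{S3}

\subsection{Auxiliary weights and statement of the estimate}
In Sections \ref{S3} and \ref{S4} we assume $\sigma>3$ and put $D=\lceil\sigma\rceil\ge4$. Define
\[
\beta_d=\frac\sigma D+\sum_{d<i\le D}\frac1i,\quad \alpha_d=d\beta_d\quad(2\le d\le D),\qquad \alpha_d=\sigma\quad(d>D).
\]
Then $\beta_2=\delta_*$, and $\alpha_{d+1}-\alpha_d=\beta_d-1>0$ for $2\le d<D$. Consequently
\begin{equation}\label{exp}
\begin{gathered}
3<\alpha_3\le\alpha_4\le\dots\le\sigma,\qquad \alpha_{j+2}+j\le(j+2)\delta_*\quad(j\ge1),\\
1+\alpha_{d+e}-\alpha_d\le e\beta_d\quad(3\le d<D,\ e=1,2).
\end{gathered}
\end{equation}

Fix $\epsilon\in(0,1)$, $\tau>0$ and $\chi_0\in C_c^\infty((-\tau/2,1);[0,1])$ with $\chi_0(0)=1$. For $t_*\ge\tau$ let
\[
\chi(t)=\chi_0(t-t_*),\qquad J=[t_*-\tau/2,\,t_*+1],\qquad Q=J\times\Omega .
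\]
We write $\norm\cdot_Q$ for the norm of $L^2(Q)$, and suprema in $t$ are taken over $J$. No constant will depend on $t_*$.

Let $Z_0=X=\p_t+u\cdot\nabla$, $Z_1=\p_1$ and $Z_2=\p_2$, with degrees $e_0=2$ and $e_1=e_2=1$. To each word $I$ in the letters $0,1,2$ we attach a function $b_I$ and a degree $d(I)$ by
\[
b_\emptyset=\chi\,\p_2u_3,\quad d(\emptyset)=3,\qquad b_{jI}=Z_jb_I,\quad d(jI)=d(I)+e_j .
\]
Each $b_I$ is bounded, with all its derivatives, and vanishes near the ends of $J$. Let $\mathcal I$ be the finite set of words with $d(I)<D$. For $n\ge1$ define
\begin{gather*}
\phi_n=\Big(n^{-2\sigma}+\sum_{I\in\mathcal I}n^{-2\alpha_{d(I)}}b_I^2\Big)^{1/2},\qquad k_n=\frac{n^\epsilon}{\phi_n},\qquad W_n=k_n^{-n},\\
m_n=\Big(\underline m_n^{2L}+\sum_{I\in\mathcal I}(k_nb_I)^{2L/d(I)}\Big)^{\frac1{2L}},\qquad \underline m_n=n^{(\sigma+\epsilon)/D},\qquad L=D!\,.
\end{gather*}
Here $k_n$ plays the role of a local vertical frequency, and $m_n^2$ that of the corresponding dissipation rate.

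\begin{proposition}\label{P}
There is $R$ such that $\sup_t\norm{W_n\p_3^nu}\le R^n$ for all $n\ge1$.
\end{proposition}

Below $n$ is large, and we usually drop it from the notation. We write $h\in S(w)$ if
\[
|h|+m^{-1}|\nh h|+m^{-2}|Xh|\le Cw\quad\text{on }Q .
\]

\begin{lemma}[Properties of the weights]\label{Lw}\
\begin{enumerate}
\item[(a)] $cn^3\le k\le n^{\sigma+1}$, $n^{3/4}\le m\le Ck$, $|\nabla_{t,x}k^{-1}|\le Cn^{-3}$ and $|\nabla_{t,x}\log W|\le Cn^{-2}k$. Also $k_a\le(a/n)^3k_n$ for $a\le n$, and $W_n\le Cn^{\sigma+1}W_{n+1}$.
\item[(b)] For each fixed word $I$, we have $k|b_I|\le Cn^{\alpha_{d(I)}+\epsilon}$ and $k|b_I|\le Cm^{d(I)}$.
\item[(c)] $|Z_j\log W|\le Cn^{-\epsilon/D}m^{e_j}$. Moreover $k\in S(k)$, $W\in S(W)$, $m\in S(m)$, and $\vartheta_I:=kb_I/m^{d(I)}\in S(1)$ for $I\in\mathcal I$.
\item[(d)] $W\le C^nn^{-\sigma n}$ on the set $\{m\le2\underline m\}$.
\end{enumerate}
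\end{lemma}

\begin{proof}
Part (a) follows from the definitions and $3<\alpha_d\le\sigma$. Part (b) is immediate for $I\in\mathcal I$. For other words it follows from $k\le n^{\sigma+\epsilon}=\underline m^D$.

For $I\in\mathcal I$ let $d=d(I)$ and $\theta_I=n^{-\alpha_d}|b_I|/\phi\in[0,1]$. By (b) and \eqref{exp},
\[
|Z_j\log W|=n|Z_j\log\phi|\le C\sum_{I\in\mathcal I}\theta_I\,n^{1+\alpha_{d+e_j}-\alpha_d}\le C\sum_{I\in\mathcal I}\theta_I\,n^{e_j\beta_d}.
\]
On the other hand $m^d\ge k|b_I|=n^{\epsilon+d\beta_d}\theta_I$, so $m^{e_j}\ge n^{\epsilon/D}\theta_In^{e_j\beta_d}$. This proves the first claim of (c). With (b) it gives $|Z_j(kb_I)|\le Cm^{d+e_j}$, and the other claims follow.

If $m\le2\underline m$, then $n^{\epsilon+d\beta_d}\theta_I\le Cn^{d\beta_D+\epsilon}$, so $\theta_I\le Cn^{-1/D}$ for every $I\in\mathcal I$. Hence $\phi\le2n^{-\sigma}$, which gives (d).
\end{proof}

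Set $v_n=\p_3^nu$ and $q_n=\p_3^np$. Then
\begin{equation}\label{eqv}
Xv_n-\Delta_\h v_n+\nabla q_n=F_n:=-\sum_{j=1}^n\binom njv_j\cdot\nabla v_{n-j}.
\end{equation}
We shall estimate the finite quantities
\begin{multline*}
E_n=1+\sup_t\norm{W_nv_n}+\sup_t\norm{W_n\nh v_{n-1}}+\norm{W_n\nh v_n}_Q\\
+\norm{m_nW_nv_n}_Q+\norm{W_nq_n}_Q+n^{-1/2}\norm{W_nF_n}_Q .
\end{multline*}
We write $v,q,F$ at order $n$ and $v',q',F'$ at order $n-1$, and put
\[
\mathcal D=\sup_t\norm{Wv}+\norm{W\nh v}_Q,\qquad M=\norm{mWv}_Q .
\]
Since $kW\le W_{n-1}$,
\begin{equation}\label{prev}
\norm{kW\nh v'}_Q+\norm{kWq'}_Q+\norm{m^{-1}kWF'}_Q\le CE_{n-1}.
\end{equation}
Incompressibility gives
\begin{equation}\label{v3}
(v_n)_3=-\dv_\h(v_{n-1})_\h .
\end{equation}

\subsection{The subelliptic estimate}

\begin{lemma}\label{Lsub}
Let $\Theta=\norm{W\nh v}_Q+\norm{Wq}_Q+\norm{m^{-1}WF}_Q+E_{n-1}$. Then $M\le C\Theta+C^n$.
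\end{lemma}

\begin{proof}
By \eqref{v3}, \eqref{prev} and $m\le Ck$, the third component of $v$ contributes at most $C\Theta$ to $M$. Let $f=v_\h$ and $g=v'_\h$, so that $f=\p_3g$ and
\begin{equation}\label{fg}
Xf=\dv_\h G+F_\h,\qquad Xg=\dv_\h G'+F'_\h,
\end{equation}
where $G=\nh f-q\,\mathrm{Id}$ and $G'=\nh g-q'\,\mathrm{Id}$. We have $\norm{WG}_Q+\norm{kWG'}_Q\le C\Theta$. For $I\in\mathcal I$ put $T_I=\norm{\vartheta_ImWf}_Q^2$. We claim that for every $\eta>0$
\begin{equation}\label{claim}
T_I\le\eta M^2+C_\eta\Theta^2 .
\end{equation}
This suffices. Indeed, $\sum_I\vartheta_I^2\ge\frac12$ where $m\ge2\underline m$. The remaining set contributes at most $C^n$, by Lemma \ref{Lw}(d) and \eqref{base}. It remains to choose $\eta$ small.

\emph{Step 1: the empty word.} Take a smooth partition $1=\sum_\lambda\psi(m/\lambda)$ over $\lambda\in2^{\mathbb Z}$, with $\psi\ge0$ supported in $[\frac12,2]$. Fix $\lambda$ and a small $\eta$, and let $r=\eta/\lambda$. A superscript $+$ denotes the translation $x_2\mapsto x_2+r$.

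By Lemma \ref{Lw}(c), $|\p_2m^{-1}|\le C$ and $|\p_2\log k|+|\p_2\log W|\le Cm$. So a segment of length $r$ in the direction $x_2$, starting in the support of $\psi(m/\lambda)$, stays in
\[
Q_\lambda=\{\lambda/4\le m\le4\lambda\},
\]
and $k$ and $W$ vary on it by a bounded factor. Let $M_\lambda$ be $M$ with the integral restricted to $Q_\lambda$. Let $\Theta_\lambda$ be the sum of the first three norms in $\Theta$ and the three norms in \eqref{prev}, restricted likewise. On the support of $\psi(m/\lambda)$,
\begin{equation}\label{diffq}
\norm{mW(f^+-f)}_{L^2}+\norm{mkW(g^+-g)}_{L^2}\le C\eta\,\Theta_\lambda .
\end{equation}
Choose the multiplier
\[
h=\psi(m/\lambda)\,\chi\,\vartheta_\emptyset\,\frac{kW^2}{rm}\in S(\eta^{-1}kW^2).
\]
Since $k|\p_2b_\emptyset|\le Cm^4$, Taylor's formula gives
\begin{equation}\label{tay}
h\,(u_3^+-u_3)=\psi(m/\lambda)\,m^2W^2\big(\vartheta_\emptyset^2+O(\eta)\big).
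\end{equation}
From $Xg^+=(Xg)^+-(u^+-u)\cdot\nabla g^+$ we obtain the identity
\begin{multline*}
(u_3^+-u_3)f^+\cdot f=-X\big[(g^+-g)\cdot f\big]+(g^+-g)\cdot Xf\\
+\big[(Xg)^+-Xg\big]\cdot f-\big((u_\h^+-u_\h)\cdot\nh g^+\big)\cdot f .
\end{multline*}
Multiply it by $h$ and integrate over $Q$. In the first term on the right, move $X$ onto $h$. In the next two, insert \eqref{fg} and integrate $\dv_\h$ by parts. There are no boundary terms, since $f=g=0$ on the walls and $h$ vanishes near the ends of $J$. By \eqref{diffq}, each resulting term is at most $C\eta^{-1}\Theta_\lambda(M_\lambda+\Theta_\lambda)$. On the left we use \eqref{tay}, and replace $f^+$ by $f$ by means of \eqref{diffq}. Thus
\[
\int_Q\psi(m/\lambda)\,\vartheta_\emptyset^2m^2W^2|f|^2\le C\eta M_\lambda^2+C\eta^{-1}\Theta_\lambda(M_\lambda+\Theta_\lambda).
\]
The sets $Q_\lambda$ have bounded overlap. Summing over $\lambda$ gives \eqref{claim} for $I=\emptyset$.

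\emph{Step 2: longer words.} Let $jI\in\mathcal I$, $d=d(I)$, $e=e_j$ and $h=m^{2-d-e}kW^2\vartheta_{jI}$. As $Z_j$ is divergence-free,
\[
T_{jI}=\int_Qh\,(Z_jb_I)|f|^2=-\int_Qb_I(Z_jh)|f|^2-2\int_Qb_Ih\,f\cdot Z_jf .
\]
We have $|b_IZ_jh|\le C|\vartheta_I|m^2W^2$, so the first term is at most $CT_I^{1/2}M$. Next, $b_Ih\in S(m^{2-e}W^2)$. If $j=1$ or $2$, the second term is therefore at most $CM\Theta$. If $j=0$, we insert \eqref{fg} and integrate by parts to bound it by $C\Theta(M+\Theta)$. Hence
\[
T_{jI}\le CT_I^{1/2}M+C\Theta(M+\Theta),
\]
and \eqref{claim} follows by induction on the length of the word.
\end{proof}

\subsection{Estimates on the pressure and the nonlinear term}

\begin{lemma}[Estimate on the pressure]\label{Lp}
We have
$\norm{Wq}_Q+\sup_t\norm{W\nh v'}\le C(\mathcal D+E_{n-1})+C^n$.
\end{lemma}

\begin{proof}
Let $N'=u\cdot\nabla v'-F'$, so that $\p_tv'-\Delta_\h v'+\nabla q'=-N'$. Since $\p_3v'=v$, we have $\norm{WN'}_Q\le C(\mathcal D+E_{n-1})$. Test this equation with $W^2\p_tv'$. Using $|\nabla_{t,x}W|\le CkW$ and $\dv v'=0$, we get
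\begin{equation}\label{dt}
\begin{aligned}
\sup_t\norm{W\nh v'}+\norm{W\p_tv'}_Q&\le C\big(\norm{kW\nh v'}_Q+\norm{kWq'}_Q+\norm{WN'}_Q\big)+C^n\\
&\le C(\mathcal D+E_{n-1})+C^n .
\end{aligned}
\end{equation}
The term $C^n$ comes from the left end of $J$, where $W=n^{-(\sigma+\epsilon)n}$ and \eqref{base} applies.

Ne\v cas' inequality \cite{Nec} on a cube $\mathsf K$ of side $\ell$ reads
\[
\norm q_{L^2(\mathsf K)}\le C\big(\norm{\nabla q}_{-1}+\ell^{-1}\norm q_{-1}\big),
\]
where $\norm\cdot_{-1}$ is dual to the norm $\norm{\nabla\cdot}_{L^2}$ of $H^1_0(\mathsf K)$. With $H=\p_tv'+N'$, the equations give $\nabla q=\Delta_\h v-\p_3H$ and $q=\p_3q'=(\Delta_\h v'-H)_3$. Therefore
\[
\norm q_{L^2(\mathsf K)}\le C\big(\norm{\nh v}_{L^2(\mathsf K)}+\ell^{-1}\norm{\nh v'}_{L^2(\mathsf K)}+\norm H_{L^2(\mathsf K)}\big).
\]
For fixed $t$, partition $\Omega$ into the maximal dyadic cubes with $\ell\le\inf_{\mathsf K}k^{-1}$. By Lemma \ref{Lw}(a), on each of them $k$ is comparable to $\ell^{-1}$ and $W$ varies by a bounded factor. Multiply by $W$, sum the squares, integrate in $t$, and use \eqref{prev} and \eqref{dt}.
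\end{proof}

\begin{lemma}[Estimate on the nonlinear term]\label{Ln}
Suppose that $R\ge1$ and $E_j\le R^{j-2}$ for $3\le j<n$. Then $\norm{WF}_Q\le Cn^{1/4}M+CR^{n-3}$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
We first show that, for some $A_1=A_1(\sigma)$,
\begin{equation}\label{sup}
\norm{W_av_a}_{L^\infty(Q)}\le Ca^{A_1}(E_a+E_{a+1}).
\end{equation}
For a function $f$ vanishing on the walls,
\begin{equation}\label{sob}
\norm f_{L^\infty}\le C\sum_{i=2,3}\sum_{l\le2}\norm{\p_i^l\p_1f}.
\end{equation}
Take $f=W_av_a$. Derivatives falling on $W_a$ cost a fixed power of $a$. By \eqref{base} and Lemma \ref{A1}(ii), so do the derivatives $\p_i^l$ falling on $v_a$ or $\p_1v_a$, up to an additive constant. Finally $\norm{W_a\p_1v_a}\le Ca^{\sigma+1}E_{a+1}$. This proves \eqref{sup}.

By \eqref{v3} and Pascal's rule,
\[
|F|\le C\sum_{a=1}^n\binom{n+1}a|v_a||\nh v_{n-a}| .
\]
The term $a=n$ contributes at most $Cn\norm{Wv}_Q\le Cn^{1/4}M$. For $a<n$ let $b=n-a$. Lemma \ref{Lw}(a) and $\binom na\le n^n/(a^ab^b)$ give
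\[
\binom{n+1}aW_n\le(n+1)\binom na^{-2}W_aW_b .
\]
Fix an integer $j_0\ge A_1+3$. If $\min(a,b)\le j_0$, the factor of low order is bounded, and the term is at most $C\sup_{3\le j<n}E_j\le CR^{n-3}$. By \eqref{sup}, the remaining terms sum to at most
\[
Cn^{A_1+2}\binom n{j_0}^{-2}R^{a-1}R^{b-2}\le CR^{n-3}. \qedhere
\]
\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{P}]
We prove by induction that $E_n\le R^{n-2}$ for $n\ge3$. The threshold $n_0$ beyond which the above estimates apply does not depend on $R$. So we may choose $R$ large enough that the claim holds for $3\le n\le n_0$, and that all the terms $C^n$ are at most $\mathcal R:=R^{n-3}$ for $n>n_0$.

Let $n>n_0$. Lemmas \ref{Lp} and \ref{Ln} give
\[
\norm{Wq}_Q\le C(\mathcal D+\mathcal R),\qquad \norm{m^{-1}WF}_Q\le Cn^{-1/2}M+C\mathcal R .
\]
Inserting these bounds in Lemma \ref{Lsub} and absorbing $n^{-1/2}M$, we obtain $M\le C(\mathcal D+\mathcal R)$.

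Now test \eqref{eqv} with $W^2v$. The pressure term is $2\int W^2q\,v\cdot\nabla\log W$. By Lemma \ref{Lw}(a),(c) and \eqref{v3},
\[
|v\cdot\nabla\log W|\le Cn^{-\epsilon/D}m|v|+Ck|\nh v'| .
\]
Lemma \ref{Lw}(c) also controls the terms in which $X$ or $\nh$ falls on $W$. Therefore
\begin{align*}
\mathcal D^2&\le C^n+Cn^{-\epsilon/D}M\big(M+\mathcal D+\norm{Wq}_Q\big)+CE_{n-1}\norm{Wq}_Q+CM\norm{m^{-1}WF}_Q\\
&\le Cn^{-\epsilon/D}(\mathcal D+\mathcal R)^2+C\mathcal R(\mathcal D+\mathcal R).
\end{align*}
For $n_0$ large this gives $\mathcal D\le C\mathcal R$, and then $E_n\le CR^{n-3}$ with $C$ independent of $R$. Taking $R\ge C$ closes the induction.
\end{proof}

\section{Proof of Theorem \ref{T2}: smoothing effect for the variable $x_2$}\label{S4}

For $\sigma\le3$ the required bound on $\p_2^nu$ is contained in \eqref{base}. Let $\sigma>3$. We keep the notation of Section \ref{S3}, and may assume that $\delta=\delta_*+\epsilon$. Put $V_n=\p_2^nu$.

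\begin{lemma}\label{Lkey}
For each fixed $j\ge1$, all $l\ge1$ and all $t\in J$,
\[
\norm{\chi\,\p_2^ju_3\,\p_3V_l}\le Cl^{\alpha_{j+2}+2\epsilon}\norm{V_l}+C^l .
\]
\end{lemma}

\begin{proof}
We may take $l$ large. Let $A$ be as in Lemma \ref{A1}, fix an integer $L_1\ge2A/\epsilon$, and put $n=L_1l$ and $y_a=\norm{k_n^{-a}\p_3^aV_l}$. Integration by parts and Lemma \ref{Lw}(a) give
\[
y_a^2\le y_{a-1}\big(y_{a+1}+Cn^{-2}y_a\big),\qquad 1\le a<n .
\]
Lemma \ref{A1}(i) with $\lambda=n^\epsilon$ yields $y_1\le2n^\epsilon y_0+n^{-\epsilon(n-1)}y_n$. By Lemma \ref{A1}(ii) and Proposition \ref{P},
\[
y_n=\norm{W_n\p_2^lv_n}\le n^{Al}R^n+1 .
\]
Since $\epsilon(n-1)\ge Al$, we get $y_1\le2n^\epsilon\norm{V_l}+2R^n$. Finally, $\chi\p_2^ju_3$ is a function $b_I$ of degree $j+2$. By Lemma \ref{Lw}(b) it is bounded by $Cn^{\alpha_{j+2}+\epsilon}k_n^{-1}$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{T2}]
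Let
\[
\mathcal E_n=1+\sup_t\norm{\chi^nV_n}+\norm{\chi^n\nh V_n}_Q .
\]
Note that $\norm{\chi^{n-1}V_n}_Q\le\mathcal E_{n-1}$. By \eqref{sob} and Lemma \ref{A1}(ii) with weight $1$, there is $A_2$ such that
\begin{equation}\label{poly}
\norm{\chi^jV_j}_{L^2_tL^\infty_x}+\norm{\chi^j\nabla V_j}_Q\le Cj^{A_2}\mathcal E_j .
\end{equation}
Fix an integer $j_0$ with $j_0(\delta-1)\ge2A_2+1$. Apply $\p_2^n$ to \eqref{ANS} and test with $\chi^{2n}V_n$. The pressure and the term $u\cdot\nabla V_n$ disappear, and we get
\begin{equation}\label{en2}
\mathcal E_n^2\le Cn\mathcal E_{n-1}^2+C\mathcal E_{n-1}S_1+C\mathcal E_nS_2,
\end{equation}
where
\begin{align*}
S_1&=\sum_{\substack{1\le j\le n\\ \min(j,n-j)\le j_0}}\binom nj\norm{\chi^{n+1}V_j\cdot\nabla V_{n-j}}_Q,\\
S_2&=\sum_{j_0<j<n-j_0}\binom nj\norm{\chi^nV_j\cdot\nabla V_{n-j}}_{L^1_tL^2_x}.
\end{align*}

We show that $\mathcal E_n\le R_1^{n-1}(n!)^\delta$ for $n\ge2$. As before, a large $R_1$ takes care of the first values of $n$. Assume the bound below order $n$, and put $\mathcal B=R_1^{n-2}(n!)^\delta$. Then $\mathcal E_{n-i}\le Cn^{-i\delta}\mathcal B$ for $1\le i\le j_0+1$.

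By Lemma \ref{Lkey} and \eqref{exp}, a term of $S_1$ with $j\le j_0$ is at most
\[
Cn^j\big(\mathcal E_{n-j}+n^{\alpha_{j+2}+2\epsilon}\mathcal E_{n-j-1}+C^n\big)\le Cn^\delta\mathcal B .
\]
A term with $i=n-j\le j_0$ is at most $Cn^i\mathcal E_{n-i-1}\le C\mathcal B$. By \eqref{poly},
\[
S_2\le Cn^{2A_2+1}\binom n{j_0}^{1-\delta}\mathcal B\le C\mathcal B .
\]
So \eqref{en2} gives $\mathcal E_n\le C\mathcal B$, and the induction closes for $R_1\ge C$. As $\chi(t_*)=1$, we have proved $\norm{\p_2^nu(t)}\le C^{n+1}(n!)^\delta$ for $t\ge\tau$.

For every $\sigma\ge2$, interpolation now gives
\[
\norm{\p_2^a\p_3^bu}_{H^N}^2\le C\norm u_{H^{2N}}\norm{\p_2^{2a}\p_3^{2b}u}\le C\norm u^{1/3}\norm{\p_2^{6a}u}^{1/3}\norm{\p_3^{6b}u}^{1/3}.
\]
Together with \eqref{base} and $\norm{u(t)}\le Ce^{-\pi^2t}$, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{T3}: loss of analyticity}\label{S5}

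We shall construct a wave of high vertical frequency $K$ which survives near $x_2=0$ but is strongly damped by a shear at distance $O(\sqrt{\ln K})$. Analyticity in $x_2$ would transmit the damping to $x_2=0$.

\subsection{Reduction to a uniform estimate}

\begin{lemma}\label{Baire}
If the conclusion of Theorem \ref{T3} fails, there are $r,y,C>0$ such that
\begin{equation}\label{H}
\norm{e^{y|D_2|}u(t_*)}\le C\qquad\text{for all }u_0\in B_r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{apriori}, local compactness and uniqueness, the map $u_0\mapsto u(t_*)$ is weakly sequentially continuous on $B_{\varepsilon_0}$. So the sets
\[
\mathcal A_j=\{u_0\in B_{\varepsilon_0}:\norm{e^{|D_2|/j}u(t_*)}\le j\}
\]
are weakly sequentially closed. If their union is not meagre, one of them contains a ball $u^*+B_r$. It is invariant under translations in $x_2$, so it contains $u^*(\cdot+se_2)+B_r$ for every $s$. These translates of $u^*$ tend weakly to $0$ as $s\to\infty$. Hence $B_r\subset\mathcal A_j$.
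\end{proof}

We assume \eqref{H} and seek a contradiction as $K\to\infty$ in $2\pi\mathbb N$. Constants may now depend on $r$, $y$ and $t_*$. Put
\[
\mathsf s=e^{-\pi^2t}\sin\pi x_1,\qquad \Gamma(t,x_2)=(1+4t)^{-1/2}e^{-x_2^2/(1+4t)},\qquad Y=C_0\sqrt{\ln K}.
\]
Let $\Gamma^Y=\Gamma(t,x_2-Y)$. We fix $C_0$ so large that products of $\Gamma$ and $\Gamma^Y$, or of their derivatives of order at most two, are $O(K^{-2})$ in $L^2(\R)$ for $t\le t_*$. We also fix a nonzero function $0\le\zeta_1\in C_c^\infty((\frac14,\frac34))$.

\subsection{The case $\mathbb Y=\T$, $\sigma>2$}
Fix $\theta\in(1/\sigma,1/2)$ and let $V=\mathsf s\,\Gamma^Y\ge0$. For real $\lambda$ the shear flow $(0,0,\lambda V)$ solves \eqref{ANS}. Its datum lies in $B_{r/2}$ if $|\lambda|\le\lambda_0$, for some fixed $\lambda_0>0$.

Let $\nabla_K=(\nh,iK)$. For \emph{complex} $\lambda$, let $w^\lambda(t,x_1,x_2)$ solve
\begin{equation}\label{lin}
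\p_tw-\Delta_\h w+iK\lambda Vw+\lambda(0,0,w_\h\cdot\nh V)+\nabla_Kq=0,\qquad \nabla_K\cdot w=0,
\end{equation}
with no-slip conditions and with the same datum as the explicit solution
\[
w^0=\mathsf s\,(0,\Gamma,iK^{-1}\p_2\Gamma).
\]
The map $\lambda\mapsto w^\lambda$ is entire. In the half-disc $|\lambda|\le\lambda_0$, $\operatorname{Im}\lambda\le0$, we have $\operatorname{Re}(iK\lambda V)\ge0$. There the energy estimate and the choice of $Y$ give
\begin{equation}\label{surv}
\sup_{t\le t_*}\norm{w^\lambda-w^0}+\norm{\nh(w^\lambda-w^0)}_{L^2((0,t_*);L^2)}\le CK^{-1}.
\end{equation}

\emph{Step 1: analyticity of $w^\lambda$.} Let $\lambda$ be real and $0<\eta\le e^{-K^\theta}$. Perturb the datum of the shear flow by $2\eta\operatorname{Re}(w^0(0)e^{iKx_3})$. The result lies in $B_r$. Write the corresponding solution as $(0,0,\lambda V)+\eta\tilde w$.

By \eqref{stab}, $\tilde w$ is bounded in the energy space. Its $K$-th Fourier coefficient $\tilde w_K$ solves \eqref{lin} with the force $-\eta\nabla_K\cdot(\tilde w\otimes\tilde w)_K$. Ladyzhenskaya's inequality in $(x_1,x_2)$ bounds $(\tilde w\otimes\tilde w)_K$ in $L^2_tL^2$. Hence $\norm{(\tilde w_K-w^\lambda)(t_*)}\le CK\eta$. Now apply \eqref{H} with $\eta=e^{-y\mu/2}$:
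\[
\norm{\mathbf 1_{|D_2|\ge\mu}w^\lambda(t_*)}\le C\eta^{-1}e^{-y\mu}+CK\eta\le CKe^{-y\mu/2}\qquad(\mu\ge2K^\theta/y).
\]
The logarithm of the left side is subharmonic in $\lambda$, and is bounded above in the half-disc by \eqref{surv}. By the two-constants theorem, the left side is at most $CKe^{-c\mu}$ at $\lambda=-is$, where $s=\lambda_0/2$. Set $w=w^{-is}$ and
\[
f(x_2)=\int_0^1w_2(t_*,x_1,x_2)\,\zeta_1(x_1)\,dx_1 .
\]
Then $f$ is holomorphic, and bounded by $e^{CK^\theta}$, in a complex strip independent of $K$.

\emph{Step 2: damping near $x_2=Y$.} For $\lambda=-is$ the potential in \eqref{lin} is $sKV\ge0$, and we use an Agmon estimate. Testing \eqref{lin} with $\p_t\bar w$ gives $\norm{\p_tw}_{L^2_tL^2}\le CK$ on $(0,t_*)$. Ne\v cas' inequality then gives $\norm q_{L^2_tL^2}\le CK$.

Let $O=(\frac18,\frac78)\times(Y-1,Y+1)$, on which $V\ge c$. Take $\zeta\in C_c^\infty(O;[0,1])$ equal to $1$ on $[\frac14,\frac34]\times[Y-\frac12,Y+\frac12]$, and put $\varphi=c_1\sqrt K\,t\,\zeta$. For small $c_1$ and large $K$,
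\[
\p_t\varphi+|\nh\varphi|^2\le sKV .
\]
The divergence of \eqref{lin} reads $(K^2-\Delta_\h)q=2sK\,w_\h\cdot\nh V$. Test it with $\tilde\zeta^2e^{2\varphi}\bar q$, where $\tilde\zeta$ is an interior cutoff equal to $1$ on $O$. Since $|\nh(\tilde\zeta e^\varphi)|\le C\sqrt K\,\tilde\zeta e^\varphi+C$, we obtain
\[
K\norm{e^\varphi q}_{L^2(O)}\le C\norm{e^\varphi w}+C\norm q .
\]
Testing \eqref{lin} with $e^{2\varphi}\bar w$ now gives
\[
\frac d{dt}\norm{e^\varphi w}^2\le C\norm{e^\varphi w}^2+C\sqrt K\norm{e^\varphi q}_{L^2(O)}\norm{e^\varphi w}\le C\norm{e^\varphi w}^2+C\norm q^2 .
\]
Thus $\norm{e^\varphi w(t_*)}\le CK$, and so $\norm f_{L^2(|x_2-Y|<1/2)}\le e^{-c\sqrt K}$.

\emph{Step 3.} We have $e^{-CY}=K^{-o(1)}$ and $\theta<\frac12$. Lemma \ref{A2} therefore shows that $f\to0$ uniformly on $[-1,1]$. But by \eqref{surv}, $f$ converges in $L^2$ to a positive multiple of $\Gamma(t_*,\cdot)$. This is a contradiction.

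\subsection{The case $\mathbb Y=\R$, $\sigma\ge9$}
Here the shear has to be cut off in $x_3$, and the damping will come from Proposition \ref{P}. At $\sigma=9$ we have $\alpha_3=3\delta_*-1=5.98\ldots<6$, and for $\sigma>9$ the slope of $3\delta_*$ is less than $\frac23$. So we can fix $\epsilon$, $\theta$ and $\theta'$ such that
\[
\frac1\sigma<\theta<\theta'<\frac2{3\alpha},\qquad \alpha:=\alpha_3+\epsilon .
\]
Let $\lambda=K^{-1/3}/\ln K$, $\ell=c_2\lambda^{-2}$ and $\eta=e^{-K^\theta}$. Define
\begin{align*}
u_L&=\lambda\,\mathsf s\,(0,-\p_3,\p_2)\big(\Gamma^Ye^{-x_3^2/\ell^2}\big),\\
w_L&=-K^{-1}\mathsf s\,(0,-\p_3,\p_2)\big(\Gamma e^{-x_3^2}\sin Kx_3\big).
\end{align*}
Both fields are divergence-free, vanish on the walls and are annihilated by $\p_t-\Delta_\h$. For small $c_2$ and large $K$, the data $u_L(0)$ and $u_L(0)+\eta w_L(0)$ lie in $B_r$. Let $\bar u$ and $u$ be the corresponding solutions, and put $w=(u-\bar u)/\eta$.

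\emph{Step 1: survival near $x_2=0$.} Every term of $u_L\cdot\nabla u_L$ contains a derivative in $x_3$, so $\norm{u_L\cdot\nabla u_L}\le C\lambda^2\ell^{-1/2}\le C\lambda^3$. The energy estimate and \eqref{stab} give
\begin{equation}\label{close}
\norm{\bar u-u_L}+\norm{u-u_L}\le C\lambda^3\qquad\text{on }[0,t_*].
\end{equation}
By interpolation with \eqref{apriori}, $\norm{\nabla_{x'}(\bar u-u_L)}\le C\lambda^{3/2}$. The difference $z=w-w_L$ has zero datum and solves
\[
\p_tz-\Delta_\h z+u\cdot\nabla z+z\cdot\nabla\bar u+\nabla q=-u\cdot\nabla w_L-w_L\cdot\nabla\bar u .
\]
The first component of $w_L$ vanishes, so the right side is $O(K^{-1}+K\lambda^3+\lambda^{3/2})=o(1)$ in $L^2$. As in \eqref{stab}, it follows that $\norm{z(t_*)}\to0$.

Let $\zeta_3\ge0$ be a nonzero function of Gevrey class $2$ supported in $[-1,1]$, and put
\[
f(x_2)=\iint w_2(t_*,x)\,\zeta_1(x_1)\zeta_3(x_3)e^{-iKx_3}\,dx_1dx_3 .
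\]
Then $f$ converges in $L^2$ to a positive multiple of $\Gamma(t_*,\cdot)$. By \eqref{H}, $f$ is holomorphic and bounded by $C/\eta$ in a fixed complex strip.

\emph{Step 2: damping near $x_2=Y$.} Let $O=[\frac14,\frac34]\times[Y-\frac12,Y+\frac12]\times[-1,1]$. On $O$ we have $|\p_2u_{L,3}(t_*)|\ge c\lambda$. By \eqref{close} and the uniform $H^6$ bounds at time $t_*$, both $u$ and $\bar u$ are within $C\lambda^{3/2}$ of $u_L$ in $C^1$. So the weights of both solutions satisfy $k_n^{-1}\ge c\lambda n^{-\alpha}$ on $O$ at time $t_*$. Proposition \ref{P} gives
\[
\norm{\p_3^nw(t_*)}_{L^2(O)}\le2\eta^{-1}(Cn^\alpha/\lambda)^n\qquad(n\ge1).
\]
Integrate by parts $n$ times in $x_3$, with $n$ the integer part of $c(\lambda K)^{1/\alpha}$. This gives
\[
\norm f_{L^2(|x_2-Y|<1/2)}\le C\eta^{-1}\Big(\frac{Cn^\alpha}{\lambda K}\Big)^n\le C\eta^{-1}e^{-K^{\theta'}}.
\]
By Lemma \ref{A2}, on $[-1,1]$ we have $|f|\le C\exp(K^\theta-K^{\theta'}e^{-CY})\to0$. This contradicts Step 1 and completes the proof of Theorem \ref{T3}. \qed

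\appendix
\section{Proof of some inequalities}\label{App}

\begin{lemma}\label{A1}
{\rm(i)} Let $y_0,\dots,y_n\ge0$ and $h\ge0$ satisfy $y_a^2\le y_{a-1}(y_{a+1}+hy_a)$ for $1\le a<n$. If $\lambda>0$, $\lambda\ge nh$ and $l<n$, then
\[
y_l\le(2\lambda)^ly_0+\lambda^{l-n}y_n .
\]

{\rm(ii)} Let $i\in\{2,3\}$ and $A=4\sigma+3$. Suppose that $0<w\le1$, $|\p_i\log w|\le n^\sigma$, $f\in L^2$ and $\norm{\p_i^nf}\le C_1^nn^{2\sigma n}$. If $n\ge n_0(C_1)$ and $l\le n/2$, then
\[
\norm{w\p_i^lf}\le n^{Al}\norm{wf}+1 .
\]
\end{lemma}

\begin{proof}
(i) If $y_a\le2\lambda y_{a-1}$ for all $1\le a\le l$, we are done. Otherwise one of these ratios exceeds $2\lambda$. From there on $y_{a+1}/y_a\ge y_a/y_{a-1}-h$, so all later ratios are at least $\lambda$. Hence $y_n\ge\lambda^{n-l}y_l$.

(ii) After integration by parts, (i) applies to $y_a=\norm{w\p_i^af}$ with $h=2n^\sigma$. Take $\lambda=n^{4\sigma+2}$. Then $\lambda^{l-n}y_n\le C_1^nn^{-n}\le1$.
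\end{proof}

\begin{lemma}\label{A2}
Let $f$ be holomorphic and bounded by $B$ in $\{|\operatorname{Im}z|<y\}$. Let $Y\ge2$ and $\kappa\ge1$, and suppose that $\norm f_{L^2(|x-Y|<1/2)}\le Be^{-\kappa}$. Then
\[
\sup_{[-1,1]}|f|\le CB\exp(-\kappa e^{-CY}),
\]
where $C$ depends only on $y$.
\end{lemma}

\begin{proof}
Since $|f'|\le B/y$ on $\R$, we have $|f|\le CBe^{-2\kappa/3}$ on $[Y-\frac12,Y+\frac12]$. Slit the strip along this interval. By a chain of Harnack inequalities, the harmonic measure of the slit is at least $e^{-CY}$ at every point of $[-1,1]$. The two-constants theorem gives the result.
\end{proof}

\end{document}
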